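# A short proof that exponentially dense matroids contain projective geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen and Nelson proved that, in a minor-closed class of matroids omitting a rank-$(a+1)$ uniform matroid, the $a$-covering number is either polynomially bounded in the rank or, up to a polynomial factor, grows like that of the projective geometries in the class. We give a short proof whose only inputs are the Sauer–Shelah lemma and the Veblen–Young theorem. The same argument proves the Geelen–Kabell theorem, which the original proof assumes, and Nelson's later sharpening, which removes the polynomial factor.

## 1. Introduction

Matroids are finite, and notation follows Oxley [9]. For an integer $a\ge1$, let $\tau_a(M)$ be the least number of sets of rank at most $a$ that cover $E(M)$. Geelen and Nelson [5, Theorems 1.1 and 1.3] proved the following two statements.

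**Theorem A.** *Let $a\ge 1$ and let $\mathcal M$ be a minor-closed class of matroids. There is an integer $m$ such that one of the following holds.*

1. *$\tau_a(M)\le r(M)^m$ for all $M\in\mathcal M$ of positive rank.*
2. *For some prime power $q$, the class $\mathcal M$ contains all $\mathrm{GF}(q)$-representable matroids, and $\tau_a(M)\le r(M)^mq^{r(M)}$ for all $M\in\mathcal M$ of positive rank.*
3. *$\mathcal M$ contains all rank-$(a+1)$ uniform matroids.*

**Theorem B.** *For all integers $1\le a<b$ and $q,n\ge1$ there is an integer $m$ such that every matroid $M$ with $r(M)\ge2$, no $U_{a+1,b}$-minor, and $\tau_a(M)\ge r(M)^mq^{r(M)}$ has a $\mathrm{PG}(n-1,q')$-minor for some prime power $q'>q$.*

The case $a=1$ is due to Geelen and Kabell [3]. Nelson [8] later used Theorem B to obtain the following sharp form, which is the version we prove. See Ge [2] for a recent application.

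**Theorem C.** *Let $1\le a<b$ and let $\mathcal M$ be a minor-closed class not containing $U_{a+1,b}$. There is a constant $c$ such that one of the following holds.*

1. *$\tau_a(M)\le r(M)^c$ for all $M\in\mathcal M$ of positive rank.*
2. *For some prime power $q$, the class $\mathcal M$ contains $\mathrm{PG}(n-1,q)$ for all $n$, and $\tau_a(M)\le cq^{r(M)}$ for all $M\in\mathcal M$.*

Theorem C implies Theorem A, because every $\mathrm{GF}(q)$-representable matroid is a minor of a projective geometry over $\mathrm{GF}(q)$.

To obtain Theorem B, apply Theorem C to the class of matroids with no $U_{a+1,b}$-minor and no $\mathrm{PG}(n-1,q')$-minor for any $q'>q$. The prime power in the second outcome is then at most $q$. So in either outcome, for large $m$, every member of rank $r\ge2$ has $\tau_a<r^mq^r$.

### What is new

The theorems are known; the contribution is the proof. The only earlier proof I know is that of [5], which also appears in Nelson's thesis. It assumes the main results of [3] and uses more than twenty-five intermediate results on thickness, firmness, weighted covers, scatteredness and pyramids. Theorem C then needs the further paper [8].

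The proof here has six short lemmas, uses none of those notions, and assumes no result of [3], [5] or [8]. It studies the exponential growth base $\beta$ of the class, in three steps.

- If $\beta=1$, the Sauer–Shelah lemma gives a polynomial bound (Section 3).
- If $\beta>1$, we may pass to the members with no $U_{2,\ell}$-minor, for some $\ell$ (Section 4).
- The same reduction, applied again, lowers $\ell$ to $\lfloor\beta\rfloor+2$. Kung's elementary bound then finishes the proof (Section 5).

A reader who accepts the Geelen–Kabell theorem, as [5] does, can stop after Section 4.

### Borrowed ideas

Lemma 1 and its proof are due to Geelen and Kabell [4]. Our stacks are a variant of those in [6, 8]. Comparing $\tau_{2a}$ before a contraction with $\tau_a$ after it is an idea from [8], where it is applied to a spanning projective geometry. The split into large and small parallel classes in Lemma 5 also occurs in the construction of pyramids in [3, 5]. Shatter functions have been applied to matroid minors in [1], for a different problem.

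## 2. Preliminaries

Fix $1\le a<b$ and put $d=\binom{b-1}{a}$. From now on, a *class* is a minor-closed class of matroids not containing $U_{a+1,b}$.

We keep contracted elements as loops. Thus $M/C$ has ground set $E(M)$ and rank function $X\mapsto r_M(X\cup C)-r_M(C)$. Loops affect neither $\tau_a$ in positive rank nor which loopless minors occur, so we may assume that classes are closed under adding loops.

Write $\varepsilon_M(X)$ for the number of points (rank-one flats) of $M|X$, and put $\varepsilon(M)=\varepsilon_M(E(M))$.

Let $\mathcal H$ be a finite family of sets. The *pattern* of an element $x$ on $\mathcal H$ is $\{H\in\mathcal H:x\in H\}$. A set $X$ *shatters* a subfamily $\mathcal K$ if its elements have all $2^{|\mathcal K|}$ possible patterns on $\mathcal K$.

**Sauer–Shelah lemma** [10, 11]. *If $X$ shatters no $k+1$ members of $\mathcal H$, then its elements have at most $(|\mathcal H|+1)^k$ patterns on $\mathcal H$.*

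**Kung's theorem** [7]. *Let $q\ge1$ be an integer. A simple rank-$r$ matroid with no $U_{2,q+2}$-minor has at most $1+q+\dots+q^{r-1}$ elements. If equality holds with $q\ge2$ and $r\ge4$, then $q$ is a prime power and the matroid is $\mathrm{PG}(r-1,q)$.*

The appendix recalls the short derivation of Kung's theorem from the Veblen–Young theorem.

**Lemma 1.** *Let $M$ have no $U_{a+1,b}$-minor. If $r(M/C)=a+1$, then $E(M)$ is covered by at most $d$ hyperplanes containing $C$. Hence every set of rank greater than $a$ is a union of at most $d$ sets of smaller rank, and $\tau_a(M)\le d^{r(M)}$.*

*Proof.* Let $U$ be a maximal set such that $(M/C)|U$ is uniform of rank $a+1$. Then $|U|<b$. By maximality, every element is spanned in $M/C$ by some $a$ elements of $U$. This proves the first statement. Applying it to restrictions of $M$ gives the rest. ∎

Call a class $\mathcal M$ *$\lambda$-bounded* if $\tau_a(M)/\lambda^{r(M)}$ is bounded over $M\in\mathcal M$. The *base* of $\mathcal M$ is
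$$\beta(\mathcal M)=\inf\{\lambda\ge1:\mathcal M\text{ is $\lambda$-bounded}\}.$$
By Lemma 1, $1\le\beta(\mathcal M)\le d$. Clearly $\mathcal M$ is $\lambda$-bounded for every $\lambda>\beta(\mathcal M)$.

## 3. Base one means polynomial growth

**Lemma 2.** *If $\beta(\mathcal M)=1$, then there is $c$ such that $\tau_a(M)\le r(M)^c$ for all $M\in\mathcal M$ of positive rank.*

*Proof.* Since $\beta(\mathcal M)=1$, we can fix $k\ge1$ such that
$$\tau_a(N)<\frac{2^k}{(k+1)^a}\quad\text{for all }N\in\mathcal M\text{ with }r(N)\le(a+1)k.\tag{1}$$

Let $M\in\mathcal M$ have rank $r$. We may assume $r>a$. Fix a basis $B$. For each $(a+1)$-subset $A$ of $B$, use Lemma 1 to cover $E(M)$ by at most $d$ hyperplanes containing $B-A$. Let $\mathcal H$ be the family of all these hyperplanes, so $|\mathcal H|\le dr^{a+1}$.

*The elements with a given pattern on $\mathcal H$ form a set of rank at most $a$.* Otherwise they include an independent set $I$ of size $a+1$. Extend $I$ to a basis $I\cup(B-A)$, where $A$ is an $(a+1)$-subset of $B$. One of the hyperplanes chosen for $A$ meets $I$. It then contains $I$, since all elements of $I$ have the same pattern. So it contains a basis, which is impossible.

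*The set $E(M)$ shatters no $k$ members of $\mathcal H$.* Suppose it shatters $\mathcal K=\{H_1,\dots,H_k\}$, and put
$$N=M/(B\cap H_1\cap\dots\cap H_k).$$
Each $H_i$ omits at most $a+1$ elements of $B$, so $r(N)\le(a+1)k$. Each $H_i$ is also a flat of $N$.

If a set shatters $a+1$ of these flats, then for each of them it has an element outside that flat and inside the other $a$. These $a+1$ elements are independent in $N$. So, by Sauer–Shelah, a set of rank at most $a$ in $N$ has at most $(k+1)^a$ patterns on $\mathcal K$. All $2^k$ patterns occur in $E(N)$, so $\tau_a(N)\ge2^k/(k+1)^a$, contrary to (1).

The two assertions and Sauer–Shelah give $\tau_a(M)\le(dr^{a+1}+1)^{k-1}$. Since $r\ge2$, this is at most a fixed power of $r$. ∎

## 4. Excluding a line

Let $\ell\ge2$. An *$\ell$-stack of height $s$* is a matroid $N$ of rank $2s$ having sets $L_1,\dots,L_s$, called *layers*, such that
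$$\bigl(N/(L_1\cup\dots\cup L_{i-1})\bigr)\big|L_i\cong U_{2,\ell}\qquad(1\le i\le s).$$
The matroid $N$ may have elements outside the layers. If $s\ge1$, then $N/L_1$ is an $\ell$-stack of height $s-1$.

Let $\mathcal M$ be a class with base $\beta>1$. We say that *$\ell$-stacks are sparse in $\mathcal M$* if there are integers $s,j\ge1$ such that
$$\tau_j(N)<\beta^{2s-j}\quad\text{for every $\ell$-stack $N\in\mathcal M$ of height $s$.}\tag{2}$$
Write $\mathcal M_\ell$ for the class of members of $\mathcal M$ with no $U_{2,\ell}$-minor.

**Lemma 3.** *Suppose $\mathcal M$ has base $\beta>1$ and $\ell$-stacks are sparse in $\mathcal M$. Then $\mathcal M_\ell$ has base $\beta$. If $\mathcal M_\ell$ is $\beta$-bounded, then so is $\mathcal M$.*

*Proof.* Take $s,j$ as in (2). Since $\tau_j$ is integer-valued, there is $\lambda_0\in(1,\beta)$ such that (2) still holds with $\beta$ replaced by any $\lambda\in[\lambda_0,\beta]$. Fix such a $\lambda$ and suppose that $\mathcal M_\ell$ is $\lambda$-bounded. We show that $\mathcal M$ is $\lambda$-bounded, which gives both conclusions.

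Put $\rho(M)=\tau_a(M)/\lambda^{r(M)}$. Let $\delta(M)$ be the greatest height of an $\ell$-stack of the form $M/C$. For every $F\subseteq E(M)$,
$$\text{if $M/F$ has a $U_{2,\ell}$-minor, then }\delta(M)>\delta(M|F).\tag{3}$$
To see this, let $(M|F)/C$ be a stack of height $\delta(M|F)$. Choose $C'$ independent in $M/F$ such that $M/(F\cup C')$ has rank two and has a $U_{2,\ell}$-restriction, on a set $L$ say. Contracting $C'$ does not change $M|F$. So $M/(C\cup C')$ is a stack, with the old layers followed by $L$.

*Step 1: for each $i\ge0$ there is $c_i\ge1$ such that $\rho(M)\le c_i$ for all $M\in\mathcal M$ with $\delta(M)\le i$.*

Let $c_0\ge1$ bound $\rho$ on $\mathcal M_\ell$. This settles $i=0$, by (3) with $F=\varnothing$.

Now let $\delta(M)=i\ge1$. Choose a set $F$ of least rank, say $k$, with $\delta(M|F)\ge i$. By (3), $M/F\in\mathcal M_\ell$. Hence $E(M)$ is covered by at most $c_0\lambda^{r(M)-k}$ sets of rank at most $k+a$ in $M$.

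Applying Lemma 1 up to $a+1$ times, split each of these into at most $d^{a+1}$ sets, each of rank less than $k$ or at most $a$. Each resulting set $X$ satisfies $\tau_a(M|X)\le c_{i-1}\lambda^k$. This is trivial if $r(X)\le a$, and otherwise holds because $\delta(M|X)<i$ by the choice of $F$. So $c_i=d^{a+1}c_0c_{i-1}$ works.

*Step 2: $\rho(M)\le c_{s-1}$ for all $M\in\mathcal M$.*

We may assume that $M$ is nonempty. Passing to a restriction that maximises $\rho$, we may also assume that $\rho(M|X)\le\rho(M)$ for every $X$.

Suppose $\delta(M)\ge s$. Then some contraction $N$ of $M$ is an $\ell$-stack of height $s$, so $\tau_j(N)<\lambda^{2s-j}$. Thus $E(M)$ is covered by fewer than $\lambda^{2s-j}$ sets of rank at most $r(M)-2s+j$ in $M$. This gives
$$\tau_a(M)<\lambda^{2s-j}\,\rho(M)\,\lambda^{r(M)-2s+j}=\tau_a(M),$$
a contradiction. So $\delta(M)<s$, and Step 1 applies. ∎

The idea of the next lemma is that contracting a well-chosen element from each layer halves the rank of a stack and leaves its covering number large.

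**Lemma 4.** *If $\mathcal M$ has base $\beta>1$, then $\ell$-stacks are sparse in $\mathcal M$ for some $\ell$.*

*Proof.* The class is $\lambda$-bounded for some $\lambda<\beta^2$. So we can fix integers $s,h\ge1$ such that $h<\beta^{2s-2a}$ and every rank-$s$ member of $\mathcal M$ has $\tau_a\le h$.

Let $N\in\mathcal M$ be an $\ell$-stack of height $s$ with $\tau_{2a}(N)>h$. We derive a contradiction when $\ell$ is large in terms of $a$ and $h$. This proves (2) with $j=2a$.

*There is a set $X$, of size bounded in terms of $a$ and $h$, with $\tau_{2a}(N|X)>h$.* A *colouring* of a set is a partition into $h$ labelled, possibly empty parts, each of rank at most $2a$. Put $X_0=\varnothing$. Obtain $X_{i+1}$ from $X_i$ by adding, for each colouring of $X_i$, one element spanned by none of its parts. Such an element exists because $\tau_{2a}(N)>h$.

A colouring of $X_{i+1}$ restricts to a colouring of $X_i$, and the element added for that colouring raises the rank of its part. By induction, the ranks of the parts in any colouring of $X_i$ sum to at least $i$. Hence $X=X_{2ah+1}$ has no colouring. Its size is bounded because $|X_{i+1}|\le|X_i|+h^{|X_i|}$.

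We may therefore assume $\ell>2^{|X|}$. Number the elements of each layer from $1$ to $\ell$, and let $Z_i$ consist of the $i$th element of every layer. For $i\ne i'$, the set $Z_i\cup Z_{i'}$ is a basis of $N$. So for every set $Y$, submodularity gives
$$r_{N/Z_i}(Y)+r_{N/Z_{i'}}(Y)=r_N(Y\cup Z_i)+r_N(Y\cup Z_{i'})-2s\ge r_N(Y).$$
Thus a set of rank greater than $2a$ in $N$ has rank at most $a$ in $N/Z_i$ for at most one $i$.

Since $\ell>2^{|X|}$, there is an $i$ such that every subset of $X$ of rank at most $a$ in $N/Z_i$ has rank at most $2a$ in $N$. Then
$$\tau_a(N/Z_i)\ge\tau_{2a}(N|X)>h.$$
But $N/Z_i$ has rank $s$, contrary to the choice of $h$. ∎

Lemmas 2–4 reduce Theorem C to classes that omit a line. In such a class, Kung's bound shows that $\tau_a$ and $\varepsilon$ agree up to a constant factor in positive rank. What remains is therefore the Geelen–Kabell theorem [3], which we now prove by using Lemma 3 again.

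## 5. Finding the geometry

**Lemma 5.** *Suppose $\mathcal M$ has base $\beta>1$ and omits some rank-two uniform matroid. Then $\ell$-stacks are sparse in $\mathcal M$ for every integer $\ell>\beta+1$.*

*Proof.* Put $t=\lceil\beta^2\rceil\ge2$ and $\kappa=\ell t/(\ell+t-1)$. Then $\kappa>\beta$, because
$$1-\frac1\kappa=\Bigl(1-\frac1t\Bigr)\Bigl(1-\frac1\ell\Bigr)>\Bigl(1-\frac1{\beta^2}\Bigr)\frac{\beta}{\beta+1}=1-\frac1\beta .$$

By Kung's bound, there is $w\ge1$ such that members of $\mathcal M$ of rank at most $\max(a,3)$ have at most $w$ points. Put $g(s,k)=(2ws)^k(t-1)^s$. For $s\ge1$ and $k\ge2$, the inequality $s^k-(s-1)^k\ge s^{k-1}$ gives
$$g(s,k)-(t-1)\,g(s-1,k)\ \ge\ 2w\,g(s,k-1)\ \ge\ w+w\,g(s-1,k-1).\tag{4}$$

**Claim.** *Let $N\in\mathcal M$ be an $\ell$-stack of height $s$, let $k\ge1$, and suppose $\varepsilon_N(X)>g(s,k)$. Then there is a set $C$ with $r(N/C)=k$ and $\varepsilon_{N/C}(X)\ge\kappa^{k-1}$.*

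The claim implies the lemma. Indeed, since $\varepsilon\le w\tau_a$ on $\mathcal M$ and $\kappa>\beta$, we can fix $k$ such that every rank-$k$ member has fewer than $\kappa^{k-1}$ points. Every $\ell$-stack in $\mathcal M$ of height $s$ then has at most $g(s,k)$ points. As $t-1<\beta^2$, this is less than $\beta^{2s-1}$ for large $s$, giving (2) with $j=1$.

We prove the claim by induction on $s$. It is vacuous for $s=0$. If $k=1$, contract a hyperplane that avoids some nonloop of $X$. So let $s\ge1$ and $k\ge2$. We may assume that $N|X$ is simple.

Let $L$ be the first layer and put $N'=N/L$. Partition $X-\mathrm{cl}_N(L)$ into parallel classes of $N'$. Each class has rank at most three in $N$, and so has at most $w$ elements. Let $Y$ be the union of the classes with at least $t$ elements. Then
$$|X|\le w+(t-1)\,\varepsilon_{N'}(X)+w\,\varepsilon_{N'}(Y).$$
If $\varepsilon_{N'}(X)>g(s-1,k)$, we are done by induction. Otherwise (4) gives $\varepsilon_{N'}(Y)>g(s-1,k-1)$.

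By induction, there are a set $C$ with $r(N'/C)=k-1$ and elements $y_1,\dots,y_u\in Y$ representing distinct points of $N'/C$, where $u\ge\kappa^{k-2}$. We may take $C$ independent in $N'$. Let $T_i$ consist of $t$ elements from the class of $y_i$. Since $C$ is independent in $N/(L\cup\{y_i\})$, contracting $C$ does not change $N|(L\cup T_i)$.

For each $z\in L$, the matroid $N_z=N/(C\cup\{z\})$ has rank $k$. Elements of different sets $T_i$ lie in different points of $N_z$, because they do so in its contraction $N'/C$. Hence
$$\varepsilon_{N_z}(X)\ge\sum_{i=1}^u\varepsilon_{N/z}(T_i).\tag{5}$$

Fix $i$ and put $n_z=\varepsilon_{N/z}(T_i)$. By Cauchy–Schwarz, at least $t^2/n_z$ ordered pairs $(x,x')\in T_i^2$ lie in a common point of $N/z$. A pair with $x\ne x'$ does so for at most one $z\in L$, since otherwise the line through $x$ and $x'$ would be $\mathrm{cl}_N(L)$. Therefore
$$\sum_{z\in L}\frac{t^2}{n_z}\le\ell t+t(t-1),\qquad\text{that is,}\qquad\frac1\ell\sum_{z\in L}\frac1{n_z}\le\frac1\kappa.$$
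So the harmonic mean of the $n_z$ is at least $\kappa$, and hence so is their arithmetic mean. Averaging (5) over $L$ gives an element $z$ with $\varepsilon_{N_z}(X)\ge u\kappa\ge\kappa^{k-1}$. ∎

**Lemma 6.** *Let $q\ge2$ be an integer. If $\mathcal M$ has base $q$ and omits $U_{2,q+2}$, then $q$ is a prime power and $\mathcal M$ contains $\mathrm{PG}(n-1,q)$ for all $n$.*

*Proof.* It suffices to treat $n\ge4$. Choose $\lambda\in(1,q)$ close to $q$, and $K>q^n$ large, so that
$$\lambda^k(1-q^n/K)>q^k-1\qquad(0\le k<n).$$
Since $\mathcal M$ is not $\lambda$-bounded, it has a simple member $M$ with $|E(M)|\ge K\lambda^{r(M)}$. Choose one of least rank.

Let $F$ be a flat of $M$ of rank $k<n$. Minimality gives $\varepsilon(M/F)\le\lambda^{-k}|E(M)|$. Kung's bound gives $|F|\le q^n$, so $|E(M)-F|\ge(1-q^n/K)|E(M)|$. Some parallel class of $M/F$ therefore has more than $q^k-1$ elements. In other words, $F$ lies in a flat of rank $k+1$ with at least $|F|+q^k$ elements.

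Starting from the empty flat, we obtain a rank-$n$ flat with at least $1+q+\dots+q^{n-1}$ elements. By Kung's theorem, $q$ is a prime power and this flat is a copy of $\mathrm{PG}(n-1,q)$. ∎

**Proof of Theorem C.** Let $\beta=\beta(\mathcal M)$. If $\beta=1$, Lemma 2 gives the first outcome. So suppose $\beta>1$, and put $q=\lfloor\beta\rfloor$.

By Lemma 4, choose $\ell$ such that $\ell$-stacks are sparse in $\mathcal M$. By Lemma 3, the class $\mathcal M'=\mathcal M_\ell$ has base $\beta$.

Since $q+2>\beta+1$, Lemma 5 shows that $(q+2)$-stacks are sparse in $\mathcal M'$. By Lemma 3, the class $\mathcal M''=\mathcal M'_{q+2}$ also has base $\beta$.

Kung's bound shows that $\mathcal M''$ has base at most $q$. Hence $\beta=q\ge2$, and the same bound shows that $\mathcal M''$ is $q$-bounded. By the last statement of Lemma 3, so is $\mathcal M'$, and then so is $\mathcal M$.

Finally, Lemma 6 applied to $\mathcal M''$ shows that $q$ is a prime power and that $\mathcal M$ contains every $\mathrm{PG}(n-1,q)$. This is the second outcome. ∎

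## Appendix: Kung's theorem

We use the Veblen–Young theorem [12] in its finite form, which incorporates Wedderburn's theorem. Consider a finite system of points and lines in which:

- any two points lie on exactly one line;
- every line has $q+1\ge3$ points;
- some two lines are disjoint;
- a line meeting two sides of a triangle in distinct points also meets the third side.

Then $q$ is a prime power, and the system consists of the points and lines of some $\mathrm{PG}(n-1,q)$.

Let $M$ be simple of rank $r$ with no $U_{2,q+2}$-minor. Counting along the lines through an element $e$ gives $\varepsilon(M)\le1+q\,\varepsilon(M/e)$. Kung's bound follows by induction.

Suppose equality holds, with $q\ge2$ and $r\ge4$. Then every line has $q+1$ points, and equality also holds in every $M/e$. So each point $e$ of a plane lies on exactly $q+1$ lines of that plane. If $L$ is a line of the plane missing $e$, these must be the lines joining $e$ to the points of $L$. Thus any two coplanar lines meet, and the four conditions above hold.

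The points and lines of $M$ are therefore those of some $\mathrm{PG}(n-1,q)$, and counting points gives $n=r$. Flats of $M$ are subspaces of this geometry, so the closure in $M$ of any set contains its linear span. In particular, every basis of the geometry spans $M$ and, having $r$ elements, is a basis of $M$. It follows that the two rank functions agree, so $M\cong\mathrm{PG}(r-1,q)$. ∎
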